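# Explicit John measures and uniqueness of the maximal intersection position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baêta and Haddad obtained John's isotropic measure from a finite-dimensional convex minimization, under a nondegeneracy hypothesis, and related the minimizer to a smoothed substitute for the maximal intersection position. We replace their hypothesis by a necessary and sufficient one. We prove that the maximal intersection position itself is unique for every convex body in every dimension, answering a question of Artstein-Avidan and Katzin. Finally, for a class of bodies containing all polytopes, we show that the measures attached to this position converge to an explicit John measure of Baêta–Haddad type.

## 1. Introduction

Let $n\ge2$. Write $B$ for the Euclidean unit ball of $\mathbb R^n$, $S$ for the unit sphere, $\sigma$ for surface measure on $S$, and $\rho_K$ for the radial function of a body $K$. Consider the space of functions on $S$
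$$H=\{q_{M,w}(\xi)=\langle M\xi+w,\xi\rangle:\ M=M^T,\ \operatorname{tr}M=0,\ w\in\mathbb R^n\},$$
with any Euclidean norm. A finite nonnegative measure on $S$ is *balanced* if it integrates every $q\in H$ to zero. For a nonzero measure this means centered and isotropic.

If $K$ is in John or Löwner position, put $Z=S\cap\partial K$. A *John measure* is a nonzero balanced measure on $Z$. One exists by John's theorem (see [Bal] for this and its converse).

For any convex body $K$, let $r_J\le r_L$ be the volume radii of its John and Löwner ellipsoids. A *maximizer of radius $r$* is an ellipsoid $E$, with arbitrary center, that maximizes $\operatorname{vol}(K\cap E)$ subject to $\operatorname{vol}E=\operatorname{vol}(rB)$. If $rB$ is a maximizer, $K$ is in *maximal intersection position of radius $r$*.

### Previous results

**Explicit measures.** Let $K$ be in Löwner position and let $\nu$ be a finite nonzero measure on $Z$. Let $F\ge0$ be $C^1$, nondecreasing, convex, and strictly convex on $[0,\infty)$, with $F'(0)>0$. Put
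$$I(q)=\int F(q)\,d\nu,\qquad q\in H.$$
Baêta and Haddad [BH, Theorem 3] proved that if $I$ has a unique minimizer $q_0$, then $F'(q_0)\nu$ is a John measure. A functional version is in [Bae]. By [BH, Theorem 6], the hypothesis forces
$$\nu\{q>0\}>0\quad\text{for all }q\in H\setminus\{0\}.\tag{ND}$$
This requires at least $n(n+3)/2$ contact points, and it fails for the simplex, the cube and the cross-polytope.

In [BH, Theorems 8 and 9], $q_0$ is interpreted as the derivative of a family of positions. That family minimizes a smoothed convex substitute for the intersection problem. The result needs $\partial K\in C^1$ and $\sigma(Z)>0$.

**Maximal intersection position.** Artstein-Avidan and Katzin [AK] introduced this position for symmetric bodies. Under a regularity assumption they showed that it produces isotropic measures, and that a *subsequence* of these converges to some John measure. Artstein-Avidan and Putterman [AP] extended the isotropy condition to general bodies.

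Uniqueness for $r_J<r<r_L$ was left open in [AK, Section 4] and is recalled as open in [BH]. Bochi [Bo] proved it for symmetric bodies in the plane. For symmetric $K$ and a symmetric matrix $A$, Cordero-Erausquin and Rotem [CR] proved that $t\mapsto\operatorname{vol}(K\cap e^{tA}B)$ is log-concave. This alone does not exclude a segment of maximizers.

For the Gaussian analogue, uniqueness for symmetric bodies is proved in [HLRV]. Nonsymmetric Gaussian (B)-inequalities, with a maximum over translations, appear in [PP, Am]. To my knowledge, uniqueness for the ball has remained open for $n\ge3$, and for nonsymmetric bodies already for $n=2$.

### New results

**Theorem 1.** Let $K$ be in John or Löwner position and let $\nu$ be a finite nonzero measure on $Z$. Let $F:\mathbb R\to[0,\infty)$ be $C^1$, convex and nondecreasing, with $F'(0)>0$. For $\lambda>0$, let $q_\lambda$ be the unique minimizer of $I(q)+\lambda\|q\|^2$ on $H$.

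As $\lambda\downarrow0$, $F'(q_\lambda)$ converges in $L^1(\nu)$ to a function $g\ge0$, and $g\nu$ is balanced. Moreover:

1. $g\nu$ is a John measure if and only if some John measure is absolutely continuous with respect to $\nu$.
2. If $I$ has a minimizer $q_0$, unique or not, then $g=F'(q_0)$.
3. If $Z$ is finite, $\nu$ charges each of its points, and $F$ is constant on a half-line, then $I$ has a minimizer $q_0$, and $F'(q_0)\nu$ is a John measure.

So the construction succeeds whenever any density with respect to $\nu$ could succeed. Part 2 contains [BH, Theorem 3], since (ND) gives $\nu\{q_0\ge0\}>0$.

**Theorem 2.** Let $K\subset\mathbb R^n$ be any convex body.

1. For every symmetric matrix $A$, the function
$$\Phi(t)=\max_{b\in\mathbb R^n}\operatorname{vol}\big(K\cap(e^{tA}B+b)\big)$$
is log-concave on $\mathbb R$.
2. For every $r\in[r_J,r_L]$ there is exactly one maximizer $E_r$ of radius $r$. It depends continuously on $r$.
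3. Suppose $\sigma(S\cap\partial K)=0$ and $0<\sigma(S\cap K)<\sigma(S)$. Then $B$ is a maximizer if and only if $\sigma|_{K\cap S}$ is balanced.

The "only if" direction of part 3 is known [AK, AP].

For the third result, let $K\ne B$ be in John position ($\tau=1$) or Löwner position ($\tau=-1$). For small $\varepsilon>0$ put $r=(1+\varepsilon)^\tau$. Let
$$x\mapsto x+P_\varepsilon x+c_\varepsilon,\qquad \mathrm{Id}+P_\varepsilon\text{ symmetric positive definite},$$
be the map taking $B$ onto $E_r$ (John case) or $E_r$ onto $B$ (Löwner case). Let $K_\varepsilon$ be the image of $K$ under this map or its inverse, whichever takes $E_r$ to $B$. The measure $\mu_\varepsilon$ of [AK] is the uniform probability measure on $S\setminus K_\varepsilon$ (John case) or on $S\cap K_\varepsilon$ (Löwner case).

Put
$$\gamma=\tau(\rho_K^n-1)/n\ge0,\qquad N(\varepsilon)=\sigma\{\gamma<\varepsilon\}.$$
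We say that $K$ has *profile* $(\alpha,\nu)$, where $\alpha\ge0$, if for every $s>0$
$$N(\varepsilon)^{-1}\,\sigma|_{\{\gamma<s\varepsilon\}}\longrightarrow s^\alpha\nu\quad\text{weakly as }\varepsilon\downarrow0.$$
Then $\nu$ is a probability measure on $Z$. In the following table the first row is immediate, and the others are verified in Section 5.

| Body | $\alpha$ | $\nu$ is proportional to |
|---|---|---|
| $\sigma(Z)>0$ | $0$ | $\sigma$ restricted to $Z$ |
| Polytope in John position | $\frac{n-1}2$ | counting measure on $Z$ |
| Polytope in Löwner position | $n-1$ | $\sum_{u\in Z}\operatorname{vol}_{n-1}\big(u^\perp\cap(u+\operatorname{cone}(K-u))\big)\,\delta_u$ |
| $\partial K$ is $C^2$ near $Z$, with principal curvatures $k_j\ne1$ on $Z$ | $\frac{n-1}2$ | $\sum_{u\in Z}\prod_j\lvert1-k_j(u)\rvert^{-1/2}\,\delta_u$ |

Define
$$J(q)=\frac1{1+\alpha}\int(1+q)_+^{1+\alpha}\,d\nu,\qquad q\in H,$$
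and read $t_+^0$ as $1_{\{t>0\}}$.

**Theorem 3.** Assume one of the following.

- **(A)** $K$ is a polytope, or is as in the last row of the table.
- **(B)** $K$ has a profile $(\alpha,\nu)$ satisfying (ND), and either $\alpha>0$ or $\sigma(Z)>0$.

Then $J$ attains its minimum. For every minimizer $q_0$, the measure $(1+q_0)_+^\alpha\nu$ is a John measure, and the whole family $\mu_\varepsilon$ converges weakly:
$$\mu_\varepsilon\longrightarrow\frac{(1+q_0)_+^\alpha\,\nu}{\int(1+q_0)_+^\alpha\,d\nu}\qquad(\varepsilon\downarrow0).$$
The volume of $E_r\setminus K$ (John case) or $K\setminus E_r$ (Löwner case) is $(J(q_0)+o(1))\,\varepsilon N(\varepsilon)$.

In case (B), $(P_\varepsilon,c_\varepsilon)/\varepsilon$ is bounded, and each of its limit points is $(\mathrm{Id}+M,w)$ for some minimizer $q_{M,w}$ of $J$.

In the Löwner case put $(A_r,v_r)=r(\mathrm{Id}+P_\varepsilon,c_\varepsilon)$, so that $A_rK+v_r$ is in maximal intersection position of radius $r$. If (B) holds and the minimizer $q_{M_0,w_0}$ is unique, then
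$$\partial_r(A_r,v_r)\big|_{r=1}=-(M_0,w_0).$$
This is the formula of [BH, Theorem 9], now for the actual maximal intersection position. It needs no smoothness and allows $\sigma(Z)=0$. Section 6 shows that $\mu_\varepsilon$ need not converge for an arbitrary body.

## 2. Proof of Theorem 1

The argument uses the convex duality familiar from entropy minimization [BL, CM]. Put $\iota=\inf I$, $g_\lambda=F'(q_\lambda)$ and $F^*(s)=\sup_t(st-F(t))$. The function $F^*$ is convex, lower semicontinuous, bounded below and superlinear.

**Convergence and part 2.** Minimality gives $\lambda\|q_\lambda\|^2\le I(0)$ and $I(q_\lambda)\to\iota$. It also gives
$$\int qg_\lambda\,d\nu=-2\lambda\langle q_\lambda,q\rangle\qquad(q\in H),\tag{1}$$
and the right side tends to $0$ for fixed $q$. Since $F^*(g_\lambda)=q_\lambda g_\lambda-F(q_\lambda)$, taking $q=q_\lambda$ in (1) shows that $\int F^*(g_\lambda)\,d\nu\le-\iota$. Hence the $g_\lambda$ are uniformly integrable.

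Let $g$ be a weak $L^1$ limit along some sequence $\lambda\to0$. By (1), $g\nu$ is balanced. By weak lower semicontinuity, $\int F^*(g)\,d\nu\le-\iota$. Thus
$$\int\big[F(q)+F^*(g)-qg\big]\,d\nu\le I(q)-\iota\qquad(q\in H),\tag{2}$$
where the integrand is nonnegative. If $q$ minimizes $I$, the integrand vanishes a.e., so $g=F'(q)$. This is part 2.

For $q=q_\lambda$, the integrand in (2) tends to $0$ in $L^1$. So every sequence $\lambda\to0$ has a subsequence along which, for a.e. $\xi$, the numbers $q_\lambda(\xi)$ form a minimizing sequence of $t\mapsto F(t)-g(\xi)t$.

If a convex $C^1$ function on $\mathbb R$ is bounded below, its derivative tends to $0$ along every minimizing sequence. This is clear at finite limit points. If a subsequence escapes to infinity, the function is monotone and its derivative tends to $0$ in that direction.

Hence $g_\lambda\to g$ in measure, and by uniform integrability in $L^1$.

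**Part 1.** Only the "if" direction needs proof. Let $\varphi\nu$ be a John measure. We first make the density bounded.

Put $\varphi_k=\min(\varphi,k)$. Let $H'$ be a complement in $H$ of the subspace of functions vanishing $\varphi\nu$-a.e. The form $\int pq\,\varphi_1\,d\nu$ is an inner product on $H'$. So there are $p_k\in H'$ with
$$\int qp_k\varphi_1\,d\nu=\int q\varphi_k\,d\nu\qquad(q\in H).$$
The right side tends to $0$, so $p_k\to0$. For large $k$, the density $\varphi_k-p_k\varphi_1$ is bounded, balanced and at least $\varphi_1/2$. We may therefore assume $0\le\varphi\le1$.

For every $q\in H$, convexity gives
$$I(q)-\nu(Z)\inf F\ \ge\ \int\big(F(0)+F'(0)q-\inf F\big)\varphi\,d\nu=(F(0)-\inf F)\int\varphi\,d\nu.$$
The last quantity is positive because $F'(0)>0$. So $\iota>\nu(Z)\inf F$. If $g=0$, the inequality $\int F^*(g)\,d\nu\le-\iota$ would give $\iota\le\nu(Z)\inf F$. Hence $g\ne0$.

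**Part 3.** Let $Z=\{u_1,\dots,u_m\}$ and $\nu_i=\nu\{u_i\}$. Since $F'(0)>0$, the half-line is of the form $(-\infty,t_0]$. The set
$$\{y\in[t_0,\infty)^m:\ \text{there is }q\in H\text{ with }y_i\ge q(u_i)\text{ for all }i\}$$
is a projection of a polyhedron, so it is closed. The function $\sum\nu_iF(y_i)$ is coercive on it and attains its minimum.

Let $q_0$ be a function $q$ associated with a minimum point. For any $q\in H$, the point $y_i=\max(t_0,q(u_i))$ is admissible and has value $I(q)$. Thus $I(q_0)\le I(q)$. Parts 1 and 2 and John's theorem finish the proof. ∎

## 3. A (B)-inequality for the ball without symmetry

Let $V$ be smooth and convex on $\mathbb R^n$, and let $f=e^{-V}$. Write
$$\operatorname{div}_fX=\operatorname{div}X-\langle\nabla V,X\rangle,\qquad Lu=\operatorname{div}_f\nabla u,$$
$$\Gamma(u)=\|\nabla^2u\|_{HS}^2+\langle\nabla^2V\,\nabla u,\nabla u\rangle,\qquad \omega(x)=\tfrac12(1-|x|^2).$$
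Integrals over $B$ use Lebesgue measure, integrals over $S$ use $\sigma$, and $\partial_r$ is the radial derivative. We use the standard fact that, for smooth $\varphi$, the Neumann problem $Lu=c$ in $B$, $\partial_ru=\varphi$ on $S$ has a solution smooth on the closed ball whenever $c\int_Bf=\int_S\varphi f$.

The first lemma follows the Reilly-formula method of Kolesnikov and Milman [KM].

**Lemma 4.** Let $A$ be symmetric, $b\in\mathbb R^n$, $X(x)=Ax+b$ and $G(s)=\int_{e^{sA}B+sb}f$. Let $u$ solve $Lu=\text{const}$ in $B$ and $\partial_ru=\langle X,x\rangle$ on $S$. Then, at $s=0$,
$$-G\cdot(\log G)''=\int_B\Gamma(u)f+\int_S\Big(|\nabla u-X|^2-2\langle\nabla u,Ax\rangle+|Ax|^2+2\langle b,Ax\rangle\Big)f.\tag{3}$$

*Proof.* For smooth vector fields $Y,W$, define the symmetric bilinear form
$$Q(Y,W)=\int_B\Big(\operatorname{div}_fY\,\operatorname{div}_fW-\operatorname{tr}(DY\,DW)-\langle\nabla^2V\,Y,W\rangle\Big)f.$$
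By the product rule, the integrand (including the factor $f$) is the divergence of $f\,[(\operatorname{div}_fY)W-(DY)W]$. If $W$ is tangent to $S$, it follows that
$$Q(Y,W)=-\int_S\langle (DY)W,x\rangle f.\tag{4}$$

Differentiating $G(s)=\int_B\exp\big(s\operatorname{tr}A-V(e^{sA}x+sb)\big)\,dx$ gives $G'=\int_B(\operatorname{div}_fX)f=\int_S\langle X,x\rangle f$ and
$$G''=\int_B\Big((\operatorname{div}_fX)^2-\langle\nabla^2V\,X,X\rangle-\langle\nabla V,A^2x\rangle\Big)f=Q(X,X)+\int_S|Ax|^2f.$$
The last step is the divergence theorem for $fA^2x$. The formula for $G'$ shows that $Lu=G'/G$. Therefore
$$Q(\nabla u,\nabla u)=\frac{(G')^2}{G}-\int_B\Gamma(u)f.$$

The field $W=\nabla u-X$ is tangent to $S$. Differentiating $\langle W,x\rangle=0$ along $W$ gives $\langle(DW)W,x\rangle=-|W|^2$ on $S$. By (4),
$$Q(\nabla u,\nabla u)=Q(X,X)-2\int_S\langle W,Ax\rangle f+\int_S|W|^2f.$$
Combining the last three displays,
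$$\frac{(G')^2}G-G''=\int_B\Gamma(u)f+\int_S\big(|W|^2-2\langle W,Ax\rangle-|Ax|^2\big)f.$$
Substituting $W=\nabla u-Ax-b$ gives (3). ∎

The next identity takes the place of symmetry. A weight of this kind is used in the Steklov eigenvalue estimate of Xia and Xiong [XX].

**Lemma 5.** If $h$ is smooth on $B$ and $Lh=0$, then
$$\int_S(\partial_rh)^2f-\int_B|\nabla h|^2f=\int_B\omega\,\Gamma(h)f\ \ge0.$$

*Proof.* Bochner's formula gives $\Gamma(h)=\frac12L|\nabla h|^2$. Since $\omega=0$ on $S$ and $\nabla\omega=-x$,
$$\int_B\omega\,\Gamma(h)f=\int_B\langle\nabla^2h\,x,\nabla h\rangle f=\int_B\big\langle\nabla\langle x,\nabla h\rangle,\nabla h\big\rangle f-\int_B|\nabla h|^2f.$$
By Green's formula and $Lh=0$, the first term on the right is $\int_S(\partial_rh)^2f$. ∎

**Proposition 6.** Suppose also that $\nabla^2V>0$ and that $f\to0$ at infinity. Fix a symmetric $A$ and put $\Phi_f(t)=\max_b\int_{e^{tA}B+b}f$. The maximum is attained at a unique point $b(t)$, which is smooth in $t$.

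With $f_t(x)=f(e^{tA}x+b(t))$, the problems
$$\operatorname{div}(f_t\nabla h_i)=0\ \text{ in }B,\qquad \partial_rh_i=(Ax)_i\ \text{ on }S\qquad(1\le i\le n)$$
are solvable, and
$$-(\log\Phi_f)''(t)\int_Bf_t\ \ge\ \sum_{i=1}^n\int_B\omega\,\|\nabla^2h_i\|_{HS}^2\,f_t.\tag{5}$$

*Proof.* Put $\Psi(t,b)=\log\int_{e^{tA}B+b}f$. In Lemma 4 with the zero matrix and a nonzero vector, $u$ is nonconstant, so (3) is strictly positive. Applied to affine images of $f$, this gives $\nabla_b^2\Psi<0$ everywhere. Also $\Psi\to-\infty$ as $|b|\to\infty$. So $b(t)$ exists and is unique, and it is smooth by the implicit function theorem.

The equation $\nabla_b\Psi=0$ says
$$\int_Sx\,f_t=\int_B\nabla f_t=0.\tag{6}$$
Hence the $h_i$ exist. The same equation shows that $(\log\Phi_f)''(t)$ is the second derivative at $0$ of $s\mapsto\Psi(t+s,b(t)+sb'(t))$. Up to an additive constant, this function is $\log G(s)$ from Lemma 4, for the weight $f_t$ and the vector $e^{-tA}b'(t)$.

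By (6), the last term in (3) integrates to zero. Drop the nonnegative terms involving $\nabla^2V$ and $|\nabla u-X|^2$, and write $u_i=\partial_iu$. Then the left side of (5) is at least
$$\sum_i\Big(\int_B|\nabla u_i|^2f_t-2\int_Su_i\,\partial_rh_i\,f_t+\int_S(\partial_rh_i)^2f_t\Big).$$
Green's formula gives $\int_Su_i\,\partial_rh_i\,f_t=\int_B\langle\nabla u_i,\nabla h_i\rangle f_t$. Completing the square, the $i$-th summand is at least
$$\int_S(\partial_rh_i)^2f_t-\int_B|\nabla h_i|^2f_t.$$
Lemma 5 now gives (5). ∎

**Proof of Theorem 2(1).** Let $\eta_j$ be an even smooth probability density supported in $j^{-1}B$. Put
$$V_j=j\operatorname{dist}(\cdot,K)*\eta_j+|x|^2/j,\qquad f^j=e^{-V_j}.$$
Then $V_j$ is smooth and $\nabla^2V_j>0$. By Jensen's inequality, $0<f^j\le e^{-j\operatorname{dist}(\cdot,K)}\le1$. Moreover $f^j\to1_K$ locally uniformly off $\partial K$, and hence in $L^1(\mathbb R^n)$. So
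$$\sup_E\Big|\int_Ef^j-\operatorname{vol}(K\cap E)\Big|\to0,\tag{7}$$
where the supremum is over all ellipsoids. Thus $\Phi_{f^j}\to\Phi$. Each $\Phi_{f^j}$ is log-concave by (5), so $\Phi$ is too. ∎

## 4. Uniqueness

We begin with three observations.

*Compactness.* Consider ellipsoids whose volumes lie in a compact subset of $(0,\infty)$ and which satisfy $\operatorname{vol}(K\cap E)\ge c>0$. Their widths are bounded below, so their axes are bounded above, and they meet $K$. They therefore form a compact family. In particular maximizers exist. Comparison with dilates of a fixed competitor shows that limits of maximizers are maximizers.

*Regular ellipsoids.* Call $E$ *regular* if $\mathcal H^{n-1}(\partial E\cap\partial K)=0$. The boundaries of two distinct ellipsoids meet in an $\mathcal H^{n-1}$-null set, and $\mathcal H^{n-1}(\partial K)<\infty$. So all but countably many ellipsoids are regular.

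*First variation.* For $z=(T,b)$ with $T$ symmetric, put $\phi(z)=\operatorname{vol}(K\cap(TB+b))$. If $B$ is regular, then as $z,z'\to(\mathrm{Id},0)$,
$$\phi(z')-\phi(z)=\int_{K\cap S}\langle(T'-T)x+b'-b,x\rangle\,d\sigma+o(|z'-z|).\tag{8}$$
Indeed, let $\rho_z$ be the radial function of $TB+b$. The left side is
$$\int_S\int_{\rho_z(x)}^{\rho_{z'}(x)}1_K(sx)s^{n-1}\,ds\,d\sigma(x).$$
The function $\rho_z(x)$ is smooth in $(z,x)$, and its differential in $z$ at $(\mathrm{Id},0)$ is $(M,w)\mapsto\langle Mx+w,x\rangle$. For a.e. $x\in S$, the function $s\mapsto1_K(sx)$ is constant near $1$. Dominated convergence gives (8).

Consider the condition
$$B\text{ is regular},\qquad 0<\sigma(K\cap S)<\sigma(S),\qquad \sigma|_{K\cap S}\text{ is balanced}.\tag{$*$}$$

**Lemma 7.**

(a) If $r_J<1<r_L$ and $B$ is a regular maximizer, then $(*)$ holds.

(b) Under $(*)$, $\int_{K\cap S}\langle v,x\rangle^2d\sigma<|v|^2\operatorname{vol}(K\cap B)$ for all $v\ne0$.

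(c) Under $(*)$, $b=0$ is the unique maximum point of $b\mapsto\operatorname{vol}(K\cap(B+b))$.

*Proof.* (a) The interior of $K$ meets the interior of $B$. It also meets the complement of $B$, since $K\not\subset B$. So it meets $S$. Since $B\not\subset K$, the relatively open set $S\setminus K$ is nonempty. Applying (8) along $(e^{sM},sw)$ with $\operatorname{tr}M=0$ shows that $\sigma|_{K\cap S}$ is balanced.

(b) The measure $\sigma|_{K\cap S}$ has barycenter $0$ and is not concentrated on a hyperplane. Hence $0\in\operatorname{int}K$, and
$$\operatorname{vol}(K\cap B)=\frac1n\int_S\min(1,\rho_K)^n\,d\sigma>\frac{\sigma(K\cap S)}n.$$
By isotropy, the integral in (b) equals $|v|^2\sigma(K\cap S)/n$.

(c) By (8), $0$ is a critical point. By the Brunn–Minkowski inequality, the $n$-th root of the function is concave on its support. So $0$ is a maximum point.

Suppose $b\ne0$ is another, and put $C_s=K\cap(B+sb)$. Since $\frac12(C_0+C_1)\subset C_{1/2}$, the equality case of Brunn–Minkowski gives $C_1=C_0+y$ for some $y$. Then $|x+y-b|^2\le1$ for $x\in K\cap S$. Integrating over $K\cap S$, whose barycenter is $0$, gives $y=b$.

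By convexity $C_0+sb\subset C_s$ for $s\in[0,1]$, and maximality of the volume forces $C_s=C_0+sb$. Let $x\in K\cap\operatorname{int}B$ and let $s>0$ be small. Then $x+sb\in K$. Also $x\in C_s$, so $x-sb\in K$. Thus $K$ meets each open chord of $B$ parallel to $b$ in a relatively open and closed set. So $K\cap\operatorname{int}B$ is a union of such chords, and their endpoints lie in $K$.

Put $v=b/|b|$. A chord with endpoint $x$ has length $2|\langle v,x\rangle|$, and the projection from $S$ to $v^\perp$ has Jacobian $|\langle v,x\rangle|$. Fubini's theorem gives $\operatorname{vol}(K\cap B)\le\int_{K\cap S}\langle v,x\rangle^2d\sigma$, contradicting (b). ∎

**Proof of Theorem 2(2).** At $r=r_J$ and $r=r_L$, this is the classical uniqueness of the John and Löwner ellipsoids. Continuity follows from uniqueness and compactness. So let $r_J<r<r_L$, and suppose there are two distinct maximizers.

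If they are translates of each other, all intermediate translates are maximizers by Brunn–Minkowski. One of these is regular. Mapping it affinely onto $B$ contradicts Lemma 7(a) and (c).

Otherwise, after an affine map, the two maximizers are $B$ and a translate of $e^AB$, with $A\ne0$ symmetric and traceless. By part 1 and maximality, $\Phi$ is constant on $[0,1]$.

*Step 1: choosing a good time.* The concave functions $\log\Phi_{f^j}$ converge to a constant on $[0,1]$. So their derivatives at $1/4$ and $3/4$ tend to $0$, and
$$\int_{1/4}^{3/4}\big|(\log\Phi_{f^j})''\big|\,dt\to0.$$
Along a subsequence, $(\log\Phi_{f^j})''(t)\to0$ for a.e. $t\in[1/4,3/4]$. Different values of $t$ give different shapes $e^{tA}B$. We can therefore fix such a $t$ for which every translate of $e^{tA}B$ is regular.

By (7), along a further subsequence the optimal translations $b_j(t)$ converge to some $b$, and $e^{tA}B+b$ is a maximizer. Replace $K$ by $e^{-tA}(K-b)$, and put $\tilde f_j(x)=f^j(e^{tA}x+b_j(t))$. Now $(*)$ holds by Lemma 7(a). Also $0<\tilde f_j\le1$, and $\tilde f_j\to1_K$ locally uniformly off $\partial K$.

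Let $v$ be a nonzero row of $A$. Proposition 6 and Lemma 5 give smooth functions $h^j$ with $\operatorname{div}(\tilde f_j\nabla h^j)=0$ in $B$ and $\partial_rh^j=\langle v,x\rangle$ on $S$, such that
$$\int_B\omega\,\|\nabla^2h^j\|_{HS}^2\,\tilde f_j\to0,\qquad \int_B|\nabla h^j|^2\tilde f_j\le|v|^2\sigma(S).\tag{9}$$

*Step 2: passing to the limit.* The fields $Y_j=\tilde f_j\nabla h^j$ are bounded in $L^2(B)$. Let $Y$ be a weak limit of a subsequence. By Cauchy–Schwarz and (9),
$$\int_{B\setminus K}|Y_j|\le C\Big(\int_{B\setminus K}\tilde f_j\Big)^{1/2}\to0,$$
so $Y=0$ a.e. on $B\setminus K$.

On compact subsets of the connected open set $\operatorname{int}(K\cap B)$, we have $\nabla h^j\to Y$ weakly in $L^2$ and $\nabla^2h^j\to0$ in $L^2$. So $Y$ equals a constant vector $v'$ there.

For $\varphi\in C^\infty(\mathbb R^n)$, Green's formula gives $\int_B\langle Y_j,\nabla\varphi\rangle=\int_S\varphi\langle v,x\rangle\tilde f_j$. Since $B$ is regular, we may pass to the limit on both sides:
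$$\int_{K\cap B}\langle v',\nabla\varphi\rangle\,dx=\int_{K\cap S}\varphi\,\langle v,x\rangle\,d\sigma.\tag{10}$$

*Step 3: the contradiction.* If $\varphi$ is supported in $\operatorname{int}K$, the left side of (10) equals $\int_S\varphi\langle v',x\rangle\,d\sigma$. So $\langle v-v',x\rangle=0$ on $S\cap\operatorname{int}K$, which is a nonempty open subset of $S$. Hence $v'=v$. Taking $\varphi=\langle v,x\rangle$ in (10) gives
$$|v|^2\operatorname{vol}(K\cap B)=\int_{K\cap S}\langle v,x\rangle^2\,d\sigma.$$
This contradicts Lemma 7(b). ∎

**Proof of Theorem 2(3).** Necessity follows from (8). Conversely, assume $(*)$ and let $A$ be symmetric and traceless. Let $b(t)$ attain the maximum defining $\Phi(t)$. By Lemma 7(c) and compactness, $\Phi(0)=\operatorname{vol}(K\cap B)$ and $b(t)\to0$ as $t\to0$. Moreover,
$$\phi(e^{tA},0)-\phi(\mathrm{Id},0)\le\Phi(t)-\Phi(0)\le\phi(e^{tA},b(t))-\phi(\mathrm{Id},b(t)).$$
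Both bounds are $o(t)$ by (8), so $\Phi'(0)=0$. Log-concavity gives $\Phi(1)\le\Phi(0)$. Every ellipsoid of volume $\operatorname{vol}B$ is a translate of some such $e^AB$, so $B$ is a maximizer. ∎

## 5. Proof of Theorem 3

### Reduction to the sphere

By Theorem 2, $E_r\to B$ as $\varepsilon\to0$. Describe any ellipsoid $E$ of volume radius $r$ near $B$ by a pair $(P,c)$, as in Section 1. In both cases $\det(\mathrm{Id}+P)=(1+\varepsilon)^n$. Put
$$\ell(\xi)=\langle P\xi+c,\xi\rangle,\qquad \delta=\|P\|_{op}+|c|,\qquad \psi=\tau(\rho_E^n-1)/n.$$
The arithmetic–geometric mean inequality and Taylor expansion give
$$\varepsilon\le\frac{\operatorname{tr}P}n=\varepsilon+O(\delta^2),\qquad \psi=\ell+O(\delta^2)\ \text{ uniformly on }S.\tag{11}$$

Let $D(E)$ be the volume of $E\setminus K$ (John case) or $K\setminus E$ (Löwner case). Then $E_r$ minimizes $D$, and polar coordinates give
$$D(E)=\int_S(\psi-\gamma)_+\,d\sigma.$$

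Write $\psi_\varepsilon,\ell_\varepsilon,\delta_\varepsilon$ for the quantities belonging to $E_r$. Compose the affine map from $B$ onto $E_r$ with radial projection. This is a diffeomorphism of $S$ that tends to the identity in $C^1$. It carries the set defining $\mu_\varepsilon$ onto $\{\psi_\varepsilon>\gamma\}$ (John case) or $\{\psi_\varepsilon\ge\gamma\}$ (Löwner case). So it suffices to find the limit of the uniform probability measures on these sets.

Suppose that $K$ has profile $(\alpha,\nu)$. Let $m_\alpha$ be the measure on $[0,\infty)$ with $m_\alpha([0,s))=s^\alpha$ for $s>0$. The image of $\sigma/N(\varepsilon)$ under $\xi\mapsto(\xi,\gamma(\xi)/\varepsilon)$ converges vaguely to $\nu\otimes m_\alpha$. Indeed, the definition gives convergence on the test functions $\chi(\xi)1_{[0,s)}(t)$ with $\chi$ continuous. Linear combinations of these approximate any compactly supported continuous function uniformly, with uniformly bounded supports.

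Consequently, whenever $\psi/\varepsilon\to\varphi$ uniformly with $\varphi$ continuous,
$$\frac1{\varepsilon N(\varepsilon)}\int_S(\psi-\gamma)_+\,d\sigma\to\frac1{1+\alpha}\int\varphi_+^{1+\alpha}\,d\nu.\tag{12}$$
If in addition $\alpha>0$ or $\nu\{\varphi=0\}=0$, then the graph of $\varphi$ is $\nu\otimes m_\alpha$-null. In that case
$$N(\varepsilon)^{-1}\sigma|_{\{\psi>\gamma\}}\to\varphi_+^\alpha\,\nu\quad\text{weakly},\tag{13}$$
and the same holds for $\{\psi\ge\gamma\}$.

The competitor with $\mathrm{Id}+P=(1+\varepsilon)e^{\varepsilon M}$ and $c=\varepsilon w$, where $\operatorname{tr}M=0$, has $\psi/\varepsilon\to1+q_{M,w}$. So (12) gives
$$\limsup_{\varepsilon\to0}\frac{D(E_r)}{\varepsilon N(\varepsilon)}\le\inf_HJ.\tag{14}$$

### Case (B)

Suppose $\delta_\varepsilon/\varepsilon\to\infty$ along a sequence. By (11), along a subsequence $\psi_\varepsilon/\delta_\varepsilon$ converges uniformly to some nonzero $q\in H$. By (ND), there is $\eta>0$ with $\nu\{q>\eta\}>0$. For each $R>0$, eventually $(\psi_\varepsilon)_+\ge R\varepsilon(q-\eta)_+$. Since $\gamma\ge0$, (12) shows that along this subsequence
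$$\liminf\frac{D(E_r)}{\varepsilon N(\varepsilon)}\ge\frac{R^{1+\alpha}}{1+\alpha}\int(q-\eta)_+^{1+\alpha}\,d\nu.$$
For large $R$ this contradicts (14). So $(P_\varepsilon,c_\varepsilon)/\varepsilon$ is bounded.

By (11), every limit point has the form $(\mathrm{Id}+M,w)$ with $\operatorname{tr}M=0$. Along the corresponding sequence, $\psi_\varepsilon/\varepsilon\to1+q_{M,w}$ uniformly. By (12) and (14), $q_{M,w}$ minimizes $J$ and the asserted volume asymptotics hold.

Next we show that $(1+q_0)_+^\alpha\nu$ is balanced and independent of the minimizer $q_0$. For $\alpha>0$, this is Theorem 1 with $F(t)=(1+t)_+^{1+\alpha}/(1+\alpha)$.

For $\alpha=0$, we have $\nu\ll\sigma$. Each $1+q$ is real-analytic on $S$ with mean $1$, so its zero set is $\nu$-null. Thus $J$ is differentiable, and $1_{\{1+q_0>0\}}\nu$ is balanced. If $q_0,q_1$ are minimizers, then $1+q_0$ and $1+q_1$ cannot have opposite signs on a set of positive $\nu$-measure, since $J$ would then be strictly smaller at their midpoint.

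In either case the measure is nonzero by (ND). By (13), every sequence $\varepsilon\to0$ has a subsequence along which $\mu_\varepsilon$ tends to its normalization. This proves case (B).

### Case (A)

Here the minimizers of $J$ may form an unbounded set. We therefore follow the local maxima of $\psi_\varepsilon-\gamma$ instead of $(P_\varepsilon,c_\varepsilon)/\varepsilon$.

**Local models.** Near $u\in Z$ use the chart $\xi=(u+x)/|u+x|$, $x\in u^\perp$. In it, $\sigma$ has density $1+O(|x|^2)$.

- Suppose $\partial K$ is $C^2$ near $u$, with second fundamental form $\mathrm{II}$. Then $\gamma$ is $C^2$ and $\gamma(x)=p(x)+o(|x|^2)$, where $p(x)=\frac\tau2\langle(\mathrm{Id}-\mathrm{II})x,x\rangle$. The form $p$ is nonnegative and nondegenerate, hence positive definite. This includes polytopes in John position: their contact points lie in the relative interiors of facets, where $\mathrm{II}=0$.
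- Suppose $K$ is a polytope in Löwner position. Then $u$ is a vertex, and $u^\perp\cap(u+\operatorname{cone}(K-u))$ is a convex body in $u^\perp$ with $0$ in its interior. Let $p$ be its gauge. Near $u$ we have $\rho_K=\sqrt{1+|x|^2}/(1+p(x))$, so $\gamma(x)=p(x)+O(|x|^2)$.

In both cases the contact points are isolated, so $Z=\{u_1,\dots,u_m\}$. Let $p_i$ be the model at $u_i$, and put $\kappa_i=\operatorname{vol}_{n-1}\{p_i\le1\}$. By homogeneity, $\operatorname{vol}_{n-1}\{p_i\le s\}=\kappa_is^\alpha$, with $\alpha>0$ as in the table.

Fix small disjoint closed chart balls $U_i$ around the $u_i$, and let $\psi\to0$ in $C^2(S)$. Put $a_i=\max_{U_i}(\psi-\gamma)$, attained at $x_i$. Then $a_i\to0$ and $x_i\to0$, and the set $\{\psi\ge\gamma\}$ eventually lies in any given neighborhood of $Z$. Moreover,
$$\psi(x)-\gamma(x)=a_i-(1+o(1))\,p_i(x-x_i)\qquad\text{as }\psi\to0,\ x\to0.$$
In the $C^2$ case this is Taylor's formula at the critical point $x_i$. At a vertex it holds with $x_i=0$, because the Lipschitz constant of $\psi$ tends to $0$. It follows that
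$$\begin{aligned}\sigma(U_i\cap\{\psi>\gamma\})&=(1+o(1))\,\kappa_i(a_i)_+^\alpha,\\ \int_{U_i}(\psi-\gamma)_+\,d\sigma&=(1+o(1))\,\frac{\kappa_i(a_i)_+^{1+\alpha}}{1+\alpha}.\end{aligned}\tag{15}$$
The first formula also holds for $\{\psi\ge\gamma\}$.

Taking $\psi$ constant shows that $N(\varepsilon)\sim\varepsilon^\alpha\sum_j\kappa_j$, and that $K$ has profile $(\alpha,\nu)$ with $\nu_i=\nu\{u_i\}=\kappa_i/\sum_j\kappa_j$. This verifies the table. By Theorem 1(3), $J$ has a minimizer. For any minimizer $q_0$, the measure $(1+q_0)_+^\alpha\nu$ is a John measure.

**A lower bound for the local maxima.** Now take $\psi=\psi_\varepsilon$, which tends to $0$ in $C^2(S)$. We claim that
$$(a_i)_+\ge(1-o(1))\,\ell_\varepsilon(u_i)_+.\tag{16}$$
We may assume $l:=\ell_\varepsilon(u_i)>0$.

In the John case, the point $z=u_i+P_\varepsilon u_i+c_\varepsilon\in\partial E_r$ satisfies $\langle z,u_i\rangle=1+l$, while $K\subset\{\langle\cdot,u_i\rangle\le1\}$. In the direction $z/|z|\in U_i$ we therefore have $\rho_{E_r}\ge(1+l)\rho_K$. Since $\rho_K\ge1$, this gives $\psi_\varepsilon-\gamma\ge l$ in that direction.

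In the Löwner case put $\rho=\rho_{E_r}(u_i)$. The image of $\rho u_i$ lies in $B$, so
$$1\ge\langle\rho(\mathrm{Id}+P_\varepsilon)u_i+c_\varepsilon,u_i\rangle=1+l-(1-\rho)\big(1+\langle P_\varepsilon u_i,u_i\rangle\big).$$
Thus $1-\rho\ge(1-o(1))l$. Since $\rho\to1$, we get $a_i\ge(1-\rho^n)/n\ge(1-o(1))l$. This proves (16).

**Conclusion.** Consider the closed convex polyhedron
$$\mathcal P=\{y\in[0,\infty)^m:\ \text{there is }q\in H\text{ with }y_i\ge1+q(u_i)\text{ for all }i\}.$$
The function $\Theta(y)=\frac1{1+\alpha}\sum\nu_iy_i^{1+\alpha}$ is strictly convex, and its minimum on $\mathcal P$ is $\min J$. Its unique minimum point is $y^*_i=(1+q_0(u_i))_+$.

Put $y_i^\varepsilon=(a_i)_+/\varepsilon$. By (15),
$$\frac{D(E_r)}{\varepsilon N(\varepsilon)}=(1+o(1))\,\Theta(y^\varepsilon).$$
So by (14), $y^\varepsilon$ is bounded and $\limsup\Theta(y^\varepsilon)\le\Theta(y^*)$.

By (11), $\ell_\varepsilon/\varepsilon\ge1+q$ for $q=(\ell_\varepsilon-\operatorname{tr}P_\varepsilon/n)/\varepsilon\in H$. Then (16) shows that $\theta_\varepsilon y^\varepsilon\in\mathcal P$ for some scalars $\theta_\varepsilon\to1$. Every limit point of $y^\varepsilon$ therefore lies in $\mathcal P$ and minimizes $\Theta$. Hence $y^\varepsilon\to y^*$.

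This gives the volume asymptotics. By (15), the limiting mass at $u_i$ is proportional to $\nu_i(y_i^*)^\alpha$, as required. ∎

**Remark.** For a polytope in John position, the limit is the John probability vector $(c_i)$ of least $\ell^{(n+1)/(n-1)}$ norm. Indeed, every John probability vector satisfies
$$1=\sum_ic_i(1+q_0(u_i))\le\|c\|_{(n+1)/(n-1)}\,\|y^*\|_{(n+1)/2}$$
by Hölder's inequality, with equality exactly when $c_i\propto(y_i^*)^{(n-1)/2}$.

## 6. Convergence can fail in general

Let $n=2$. Choose a $\pi/2$-periodic $C^2$ function $g\ge0$, piecewise real-analytic and vanishing exactly on $\frac\pi4\mathbb Z$, such that for small $\theta\ne0$
$$g(\theta)=\theta^4(2+\sin\log|\theta|),\qquad g(\tfrac\pi4+\theta)=\theta^4.$$
For small $\eta>0$, the curve $\rho=1+\eta g$ has positive curvature, so it bounds a symmetric convex body $K\supset B$. The eight contact points form a regular octagon, so $K$ is in John position [Bal].

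By Theorem 2, $E_r$ is invariant under a quarter turn. Hence $E_r=rB$, and $\mu_\varepsilon$ is uniform on $\{\eta g<\varepsilon\}$.

The function $x^4(2+\sin\log x)$ is strictly increasing for $x>0$. Define $x=x(\varepsilon)$ by $\eta x^4(2+\sin\log x)=\varepsilon$. For small $\varepsilon$, the set $\{\eta g<\varepsilon\}$ consists of four arcs of half-length $x$ around the axes and four arcs of half-length $x(2+\sin\log x)^{1/4}$ around the diagonals. The mass near the axes is
$$\big(1+(2+\sin\log x)^{1/4}\big)^{-1},$$
which has no limit as $\varepsilon\to0$. So the passage to a subsequence in [AK] cannot be removed for all bodies, and Theorem 3 needs some hypothesis on the contact.
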